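# A short proof of the non-relativistic limit for cylindrical relativistic Euler flows with a physical vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Li, Mai and Marcati says that cylindrically symmetric relativistic Euler flows with pressure $\rho^2$ and a physical vacuum boundary exist on a time interval independent of the speed of light $c$, and converge uniformly to the Newtonian flow at the rate $c^{-2}$. We give a short, self-contained proof for $C^2$ data of finite energy. The system reduces to a symmetric $2\times2$ integral equation whose regularization is an ordinary differential equation in $L^\infty$. One linear estimate gives both existence and the rate. We also correct a few terms of the printed energy, without which the statement is false.

## 1. Introduction

### The problem

Put $\varepsilon=c^{-2}$. The relativistic Euler equations with pressure $\rho^2$ are
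$$
\partial_t\frac n\Theta+\operatorname{div}\frac{n\mathbf v}\Theta=0,\qquad
\partial_t\Big(\frac{\rho+\varepsilon\rho^2}{\Theta^2}\mathbf v\Big)+\operatorname{div}\Big(\frac{\rho+\varepsilon\rho^2}{\Theta^2}\mathbf v\otimes\mathbf v\Big)+\nabla\rho^2=0, \tag{1}
$$
where $n=\rho/(1+\varepsilon\rho)$ and $\Theta=\sqrt{1-\varepsilon|\mathbf v|^2}$. With $h=(1+\varepsilon\rho)^2/\Theta$, the second equation is
$$(n/\Theta)(\partial_t+\mathbf v\cdot\nabla)(h\mathbf v)+\nabla\rho^2=0.$$

For a cylindrically symmetric flow, let $r(x,t)$ be the radius of the particle with initial radius $x\in[0,1]$. Let $u,v,w$ be its radial, angular and axial velocities. A subscript $0$ on a physical quantity denotes its initial value. Then (1) becomes
$$
\begin{gathered}
r_t=u,\qquad \frac n\Theta\,rr_x=\frac{n_0}{\Theta_0}\,x,\qquad (rhv)_t=0,\qquad (hw)_t=0,\\
\frac{n_0x}{\Theta_0r}\Big((hu)_t-\frac{hv^2}r\Big)+(\rho^2)_x=0,\qquad u(0,t)=0 .
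\end{gathered}\tag{2}
$$
The case $\varepsilon=0$ is the classical Euler system. The data are independent of $c$ and satisfy
$$
\rho_0,u_0,v_0,w_0\in C^2[0,1],\quad \rho_0>0\text{ on }[0,1),\quad \rho_0(1)=0>\rho_0'(1),\quad u_0(0)=0. \tag{3}
$$

A *classical solution* is continuous on $[0,1]\times[0,T]$ and $C^1$ for $0<x<1$. We also require $r_x$ and $\Theta$ to have positive lower bounds, and $u_x,u_t/x,v_t,w_t$ to be bounded.

Write $f^{(k)}=\partial_t^kf$, $\|\cdot\|=\|\cdot\|_{L^2(0,1)}$ and $d=1-x$. Note that $d$ is comparable to $\rho_0$. The energy $E(t)$ is the sum of the squares of the following quantities:

- $\|u\|_{H^2},\ \|u/x\|_{H^1},\ \|xd\,u_{xxx}\|$;
- for $s=0,1$ and $f=u^{(2s+1)}$: $\|f\|_{H^{3/2-s}},\ \|f/x\|_{H^{1-s}},\ \|\sqrt{xd}\,\partial_x^{2-s}f\|,\ \|xd^{3/2}\partial_x^{3-s}f\|$;
- $\|u^{(2)}\|_{H^1},\ \|\sqrt x\,d\,u^{(2)}_{xx}\|,\ \inf_{\beta\in\mathbb R}\big(\|x^{-1/2}(u^{(2)}_x-\beta)\|+\|x^{-3/2}(u^{(2)}-\beta x)\|\big)$;
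- $\|u^{(4)}\|,\ \|\sqrt x\,d\,u^{(4)}_x\|,\ \|x^{-1/2}d\,u^{(4)}\|,\ \|\sqrt{xd}\,u^{(5)}\|$;
- for $f=v,w$: the $L^2$ norms of $f_x,\ f^{(1)}_x,\ \sqrt{xd}\,f^{(2)}_x,\ \sqrt x\,d\,f^{(2)}_{xx},\ f^{(4)},\ \sqrt x\,d\,f^{(4)}_x$, and the $L^4$ norm of $f^{(3)}$;
- for $f=v,w$: the $L^\infty$ norms of $f^{(1)},\ f^{(2)},\ d\,f^{(1)}_x,\ \sqrt x\,d\,f^{(3)}$;
- for $f=v$, and for $f=w$ if $w_0(0)=0$: the $L^\infty$ norms of $f^{(1)}/x$ and $f^{(2)}/x$.

At $t=0$, the time derivatives up to order five are computed formally from (2). The condition $E(0)<\infty$ includes that the weak $x$-derivatives needed for this exist. It forces $v_0(0)=0$, because $u_t-v_0^2/x$ is bounded at $t=0$.

**Theorem.** *Assume (3), and that $E(0)<\infty$ for all large $c$. There are $c_0,T>0$ and a polynomial $P$, independent of $c$, with the following properties.*

1. *For $c_0\le c\le\infty$, problem (2) has a unique classical solution on $[0,T]$. It is $C^1$ on $[0,1]\times[0,T]$.*
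2. *We have $\sup_{[0,T]}E(t)\le P(E(0))$, and this supremum is bounded independently of $c$.*
3. *Uniformly on $[0,1]\times[0,T]$,*
$$(r,r_x,u,v,w,\rho/\rho_0)^c-(r,r_x,u,v,w,\rho/\rho_0)^\infty=O(c^{-2}).$$

### Relation to the printed statement

This is Theorem 2.2 of Li, Mai and Marcati [LMM]. The quantities $\Lambda_i$ whose positivity is also asserted there are $1+O(c^{-2})$ by part 3. We derived (2) directly from their system (1.2), because their expanded coefficients contain misprints. For example, the last term of their axial equation changes sign between its Eulerian and Lagrangian forms.

Up to redundant terms, $E$ is their energy with four corrections.

- **(a)** Their $\|\partial_x^4u\|$ is read as $\|\partial_t^4u\|$, and the weights, which are only $C^2$, stay outside the $x$-derivatives. These are the quantities treated in their Sections 4 and 5.
- **(b)** The terms $w^{(1)}/x$ and $w^{(2)}/x$ appear only when $w_0(0)=0$. Their Lemma 3.1 tacitly assumes this condition. We need it for nothing else.
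- **(c)** They print $\beta=0$. With that choice the theorem is false.
- **(d)** They omit $\|\sqrt{xd}\,u^{(5)}\|$ from the definition, although their Lemma 4.1 uses its initial value. Including it loses nothing, since its finiteness follows from the rest of the conclusion.

The appendix proves the claims in (c) and (d).

### Earlier work and what is new

The Newtonian physical vacuum problem in one dimension was solved by Jang–Masmoudi [JM] and Coutand–Shkoller [CS]. Luo–Xin–Zeng [LXZ] treated spherical symmetry at low regularity. In the relativistic case, Oliynyk [O] constructed one-dimensional solutions, and [JLM, HSS] proved a priori estimates. Disconzi–Ifrim–Tataru [DIT] proved well-posedness without symmetry, for fixed $c$ and with more spatial derivatives on the data. Mai–Mei [MM] obtained the rate $c^{-2}$ for the Euler–Poisson system.

The only proof of the theorem above that we know is [LMM]. It estimates three coupled velocity equations and closes one bootstrap on all the norms in $E$, with interior and boundary elliptic estimates at each order. It constructs solutions from a degenerate parabolic problem by Galerkin and fixed-point arguments, referring elsewhere for the details.

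Our proof is simpler in four ways.

- Two conservation laws eliminate $v$ and $w$. What remains is exactly symmetric, so no relativistic term loses a derivative.
- The bootstrap contains only five time derivatives, and four are measured by pointwise power bounds. Space derivatives are read off afterwards.
- The approximate problem is an ODE. No existence theorem for a PDE is used.
- One linear estimate gives both the uniform bounds and the rate.

Differentiating in time and recovering the rest from the equation is classical; see [DH]. A pair of adjoint weighted operators is used in [JM]. Our regularization is an integrated form of the viscosity of [CS], and we use their observation on the equation $y+\delta y_t=f$. The enthalpy-weighted velocity $h\mathbf v$ is classical and is central in [DIT].

Below, $0\le\varepsilon\le\varepsilon_0$ with $\varepsilon_0$ small. Constants and polynomials $P$ may depend on the data, but not on $\varepsilon$.

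## 2. The symmetric form

Our unknowns are
$$R=\frac rx,\qquad V=\frac{ru}{x^2},\qquad Q=\frac{\rho^2}{\rho_0^2},\qquad U=(V,Q).$$
Initially $(R,V,Q)=(1,u_0/x,1)$. Since $R_t=V/R$, we have $R^2=1+2\int_0^tV$. We work in the box
$$\Omega=\{|R-1|\le\tfrac12,\ \ |V|\le\|u_0/x\|_\infty+\tfrac12,\ \ |Q-1|\le\tfrac12\}.$$

Put $g=h/h_0$, $J=rr_x/x$ and $\kappa=(1+\varepsilon\rho)/(1+\varepsilon\rho_0)$. The definitions and the conservation laws for $v,w$ give
$$u=\frac{xV}R,\qquad \rho=\rho_0\sqrt Q,\qquad v=\frac{v_0}{gR},\qquad w=\frac{w_0}g. \tag{4}$$
The identity $g\Theta=\Theta_0\kappa^2$ and the conservation law for $n$ then give
$$g^2=\frac{\Theta_0^2\kappa^4+\varepsilon(v_0^2R^{-2}+w_0^2)}{1-\varepsilon u^2},\qquad J=\frac{\kappa^3}{g\sqrt Q}. \tag{5}$$
From now on, (4) and (5) define these quantities as functions of $(x,\varepsilon,R,V,Q)$.

Let $\sigma=(1+\varepsilon\rho_0)/\Theta_0^2$ and $\nu=v_0/x\in C^1[0,1]$. The radial equation and the identity $J_t=(x^2V)_x/x$ say that $Z=\mathcal LU$, where
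$$
Z=(Z^V,Z^Q)=\Big(\frac\sigma R\Big(\frac{gV}R\Big)_t-\frac{\sigma\nu^2}{gR^4},\ -J_t\Big),\qquad
\mathcal LU=\Big(-\frac{(\rho_0^2Q)_x}{x\rho_0},\ -\frac{(x^2V)_x}x\Big).
$$
A right inverse of $\mathcal L$ is
$$\mathcal KY=\Big(-\frac1{x^2}\int_0^xy\,Y^Q\,\mathrm dy,\ \ \frac1{\rho_0^2}\int_x^1y\rho_0\,Y^V\,\mathrm dy\Big).$$

Let $H=L^2(x^3\rho_0\,\mathrm dx)\times L^2(x\rho_0^2\,\mathrm dx)$, with inner product $\langle\cdot,\cdot\rangle$. Lemma 1 below shows that $\mathcal K$ is bounded on $H$. The kernel of $\mathcal L$ is spanned by $(x^{-2},0)$ and $(0,\rho_0^{-2})$, so it meets $H$ only in $0$. For $U,Z\in H$, the equation is therefore equivalent to
$$U=\mathcal KZ. \tag{6}$$
Conversely, integrating the first component of (6) in time gives $(xR)^2=2\int_0^xyJ\,\mathrm dy$. Thus $r=xR$ satisfies $rr_x=xJ$, and (4)–(6) imply (2).

A *coefficient* is a function of $(x,\varepsilon,R,V,Q)\in[0,1]\times[0,\varepsilon_0]\times\Omega$ that is continuous together with all its derivatives in the last four variables. We can write $Z=AU_t+B$, where the entries of $A$ and $B$ are coefficients. Differentiating (5) gives
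$$
g_Q=\frac{\varepsilon\rho_0J}{\sigma(1-\varepsilon u^2)},\qquad
g_V=\frac{\varepsilon x^2gV}{R^2(1-\varepsilon u^2)},\qquad
g_R=-\frac{\varepsilon x^2\nu^2}{gR^3(1-\varepsilon u^2)}. \tag{7}
$$
Hence
$$
A=\begin{pmatrix}R^{-2}+O(\varepsilon)&\rho_0\lambda\\ x^2\lambda&\tfrac12Q^{-3/2}+O(\varepsilon)\end{pmatrix},\qquad
\lambda=\frac{\varepsilon JV}{R^2(1-\varepsilon u^2)}.
$$
Since $x^3\rho_0\cdot\rho_0=x\rho_0^2\cdot x^2$, **the operator $A$ is symmetric on $H$.** It is uniformly positive definite if $\varepsilon_0$ is small.

## 3. Five spaces and one linear estimate

Define weights $\omega_k^V=x^{-a_k}d^{-b_k}$ and $\omega_k^Q=x^{-b_k}d^{-a_k}$ by
$$
\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
a_k&0&0.2&0.7&1.1&1.4\\
b_k&0&0&0.15&0.6&0.6
\end{array}
$$
For $k\le3$, let $X_k=X_k^V\times X_k^Q$ be the space with norm
$$\|Y\|_k=\|Y^V/\omega_k^V\|_\infty+\|Y^Q/\omega_k^Q\|_\infty .$$
Let $X_4=H$, with norm $\|\cdot\|_4$. Since $\omega_4\in H$, we have $L^\infty=X_0\subset X_1\subset\dots\subset X_4$.

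**Lemma 1.** *The operator $\mathcal K$ is bounded from $X_{k+1}$ to $X_k$ for $0\le k\le3$, and is skew-symmetric on $H$. Let $\chi$ be the indicator function of $[\eta,1-\eta]$. Then $\mathcal K\chi:H\to X_0$ is bounded. For $k=1,2,3$, the norm of $\mathcal K(1-\chi):X_{k+1}\to X_k$ tends to $0$ as $\eta\to0$.*

*Proof.* Let $\theta=0.01$ if $k\ge1$ and $\theta=0$ if $k=0$. Suppose $\|(xd)^\theta Y\|_{k+1}\le1$. Cauchy–Schwarz for $k=3$, and direct integration for $k\le2$, bound the components of $\mathcal KY$ by constant multiples of
$$
\begin{array}{c|cccc}
k&0&1&2&3\\\hline
V&1&x^{-0.16}&x^{-0.61}d^{-0.11}&x^{-1.01}d^{-0.51}\\
Q&1&d^{-0.16}&d^{-0.61}&x^{-0.01}d^{-1.01}
\end{array}
$$
Thus $\|\mathcal KY\|_k\lesssim\|(xd)^\theta Y\|_{k+1}$. This gives boundedness and the last assertion. The assertion about $\mathcal K\chi$ is immediate from the formula for $\mathcal K$. Finally, by Fubini's theorem,
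$$\langle\mathcal KY,Y\rangle=-\int_0^1x\rho_0Y^V\int_0^xyY^Q+\int_0^1xY^Q\int_x^1y\rho_0Y^V=0.\qquad\square$$

Consider a product $\phi\,y_1\cdots y_m$, placed in the $V$-row or the $Q$-row of a vector. Here $\phi$ is bounded and each $y_l$ is a component of an element of $X_{k_l}$. Call the product *admissible* if:

- $\phi=O(d)$ whenever a $Q$-component occurs in the $V$-row;
- $\phi=O(x)$ whenever a $V$-component occurs in the $Q$-row.

**Lemma 2.** *If $\sum k_l\le k\le4$, an admissible product is a bounded multilinear map into $X_k$.*

*Proof.* If some $k_l=4$, the other factors are bounded. We then use $d^2x^3\rho_0\lesssim x\rho_0^2$ and $x^3\rho_0^2\lesssim x^3\rho_0$.

Otherwise we bound the product pointwise by $\omega_k$. We have $a_i+a_j\le a_{i+j}$ and $b_i+b_j\le b_{i+j}$. This suffices when all factors belong to the row of the product.

In general, $\omega_j^V/\omega_j^Q=(d/x)^{a_j-b_j}$ with $0\le a_j-b_j\le1$. Hence $|y_1\cdots y_m|\lesssim\omega:=\max(\omega_k^V,\omega_k^Q)$. Moreover, $d\,\omega\le\omega_k^V$ and $x\,\omega\le\omega_k^Q$. $\square$

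In particular, $A$ is bounded on every $X_k$, and $A_t$ has norm $O(1+\|U_t\|_0)$ there.

Now differentiate $Z$ in time, always replacing $R_t$ by $V/R$. This gives
$$Z^{(k)}=AU^{(k+1)}+G_k. \tag{8}$$
Each term of $G_k$ is a coefficient times components of $U^{(j_1)},\dots,U^{(j_m)}$, with $m\ge0$, $1\le j_l\le k$ and $\sum j_l\le k+1$.

These terms are admissible. Indeed, $Q$ enters $Z^V$ only through $g$, and $R,V$ enter $J$ only through $g$. So (7) supplies the factors $\rho_0$ and $x^2$.

For $k\ge1$, every term has $\sum(j_l-1)\le k-1$. Therefore
$$\|G_{k+1}\|_k\le P(N)\quad(0\le k\le4),\qquad\text{where }N=\sum_{k=0}^4\|U^{(k+1)}\|_k. \tag{9}$$

**Lemma 3.** *Let $0\le\delta\le1$ and $T\le1$. Evaluate $A$ along a state in $\Omega$ with $U_t$ bounded. Suppose*
$$Y+\delta Y_t=\mathcal KW+\pi,$$
*where $\pi$ is a polynomial in $t$ of degree at most $3$, with coefficients of $X_0$-norm at most $\pi_*$. Assume $Y^{(k)},W^{(k)}$ are bounded in $X_k$ for $k\le4$, and $Y^{(5)}$ is bounded in $H$. Put*
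$$D_k=W^{(k)}-AY^{(k+1)},\qquad M=\sum_{k\le4}\|Y^{(k)}\|_k,\qquad S=\sum_{k\le4}\|D_k\|_k+(1+\|U_t\|_0)M .$$
*Then, uniformly in $\delta$,*
$$M(t)^2\lesssim M(0)^2+\sum_{k\le3}\|D_k(0)\|_k^2+\pi_*^2+\int_0^tS^2 .$$

*Proof.* Let $y=Y^{(4)}$. Skew-symmetry gives $\langle Ay_t+D_4,\,y+\delta y_t\rangle=0$. That is,
$$\tfrac12\partial_t\langle Ay,y\rangle+\delta\langle Ay_t,y_t\rangle=\tfrac12\langle A_ty,y\rangle-\langle D_4,y\rangle-\delta\langle D_4,y_t\rangle .$$
Absorbing the last term gives $\partial_t\langle Ay,y\rangle\lesssim S^2$. This bounds $\|Y^{(4)}\|_4$.

For $k\le3$, solve $Y^{(k)}+\delta\partial_tY^{(k)}=\mathcal KW^{(k)}+\pi^{(k)}$ in time. This expresses $Y^{(k)}(t)$ as an average of $Y^{(k)}(0)$ and values of the right side on $[0,t]$. By Lemma 1,
$$\|Y^{(k)}(t)\|_k\lesssim\|Y^{(k)}(0)\|_k+\pi_*+\sup_{[0,t]}\big(\|Y^{(k+1)}\|_{k+1}+\|D_k\|_{k+1}\big).$$
Since $\partial_tD_k=D_{k+1}-A_tY^{(k+1)}$, we also have
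$$\|D_k(t)\|_{k+1}\lesssim\|D_k(0)\|_k+\int_0^tS.$$
Apply these two bounds successively for $k=3,2,1,0$. $\square$

## 4. The initial time derivatives

In this section all functions are formal time derivatives at $t=0$. The change of unknowns is algebraic, so they satisfy
$$Z^{(k)}=AU^{(k+1)}+G_k=\mathcal LU^{(k)}\qquad(0\le k\le4). \tag{10}$$
We use the following consequence of Cauchy–Schwarz. For $p,q\ge0$, both different from $\frac12$,
$$|f(x)|\lesssim x^{-(p-1/2)_+}d^{-(q-1/2)_+}\big(\|x^pd^qf_x\|+\|f\|_{L^2(1/4,3/4)}\big). \tag{11}$$
When an exponent equals $\frac12$, we replace it by $0.6$.

**Lemma 4.** *We have $N(0)\le P(E(0))$. For $1\le k\le5$, the map $\varepsilon\mapsto U^{(k)}$ extends to a Lipschitz map $[0,\varepsilon_0]\to X_{k-1}$. For all these $\varepsilon$, we have $U^{(k)}=\mathcal KZ^{(k)}$ for $k\le4$.*

*Proof.* Applying (11) to the terms of $E(0)$ gives $|u_x|\lesssim1$ and
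$$|u_x^{(1)}|\lesssim d^{-0.1},\qquad |u_x^{(2)}|+|u^{(4)}|\lesssim x^{-0.1}d^{-1/2},\qquad |u_x^{(3)}|\lesssim x^{-1/2}d^{-1}.$$
For the first of these near $x=0$, integrate the bound $|u^{(1)}_{xx}|\lesssim x^{-1/2}d^{-1}$.

Finite energy forces $u^{(k)}$ to vanish at $x=0$ for $k\le3$. Integrating from $0$ therefore gives
$$|u/x|+|u^{(1)}/x|\lesssim1,\qquad |u^{(2)}/x|\lesssim x^{-0.1},\qquad |u^{(3)}/x|\lesssim x^{-1/2}d^{-0.1}.$$
Consequently
$$u^{(k+1)}/x\in X_k^V,\qquad u^{(k)}/x,\ u_x^{(k)}\in X_k^Q\qquad(0\le k\le4).$$
The case $k=4$ is contained directly in $E(0)$.

Now $R_t=u/x$, $V=RR_t$ and $J=Rr_x$. Leibniz's rule and Lemma 2 give $V^{(k+1)}\in X_k^V$ and $J^{(k+1)}\in X_k^Q$. Solving the $Q$-row of (8) for $Q^{(k+1)}$ gives $Q^{(k+1)}\in X_k^Q$ by induction on $k$. All bounds are polynomial in $E(0)$. Since $U^{(k)},Z^{(k)}\in H$, equation (10) gives $U^{(k)}=\mathcal KZ^{(k)}$.

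It remains to study the dependence on $\varepsilon$. At the initial state, $g=\sqrt Q=1$ and $\det A=\frac12+O(\varepsilon)$. So, by (5), the entries of $A^{-1}$ and the coefficients in $G_k$ are rational in $\varepsilon$. Their denominators are powers of one polynomial $\Pi=1+O(\varepsilon)$ with coefficients in $C^1[0,1]$.

Suppose that $\Pi^mU^{(k)}=\sum_{j\le l}\varepsilon^jc_j(x)$ for small $\varepsilon>0$, as is true for $k=0$. By Lagrange interpolation, each $c_j$ is a linear combination of the values of $\Pi^mU^{(k)}$ at $l+1$ positive values of $\varepsilon$. Thus $c_j$ is weakly differentiable if $k\le4$, and (10) gives a representation of the same kind for $U^{(k+1)}$.

The same interpolation shows that $c_j\in X_{k-1}$ for $1\le k\le5$. This gives the Lipschitz extension. The identities $U^{(k)}=\mathcal KZ^{(k)}$ extend to $\varepsilon=0$ by continuity. $\square$

We next approximate these derivatives by bounded ones. For fixed $\varepsilon$, keep $\tilde U^{(k)}=U^{(k)}$ for $k=0,1$. Given $\tilde U^{(2)},\dots,\tilde U^{(5)}$, define $\tilde Z^{(k)}$ by (8).

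**Lemma 5.** *There is a sequence of choices $\tilde U^{(k)}\in X_0$ such that $\tilde U^{(k)}\to U^{(k)}$ in $X_{k-1}$ for $2\le k\le5$, and $\tilde U^{(k)}-\mathcal K\tilde Z^{(k)}\to0$ in $X_0$ for $k\le4$.*

*Proof.* Choose bounded $\tilde U^{(5)}\to U^{(5)}$ in $H$, and solve
$$\tilde U^{(k)}=U^{(k)}+\mathcal K(1-\chi)(\tilde Z^{(k)}-Z^{(k)}),\qquad k=2,3,4.$$
Fix $\eta$ small. By Lemmas 1 and 2, the right side is a contraction of the unit ball about $(U^{(2)},U^{(3)},U^{(4)})$ in $X_1\times X_2\times X_3$. Its fixed point tends to the centre as $\tilde U^{(5)}\to U^{(5)}$. For $k=2,3,4$,
$$\tilde U^{(k)}-\mathcal K\tilde Z^{(k)}=-\mathcal K\chi(\tilde Z^{(k)}-Z^{(k)})\to0\quad\text{in }X_0 .$$
For $k=0$ the left side vanishes. For $k=1$ it equals $\mathcal KA(U^{(2)}-\tilde U^{(2)})$, which also tends to $0$ in $X_0$.

To prove boundedness, use $\tilde U^{(k)}\in\mathcal K\tilde Z^{(k)}+X_0$ and $\tilde G_k\in X_{k-1}$. Starting from $\tilde U^{(5)}\in X_0$, we get in turn $\tilde U^{(4)}\in X_2$, $\tilde U^{(3)}\in X_1$ and $\tilde U^{(2)}\in X_0$. Now $\tilde Z^{(3)},\tilde Z^{(4)}$ are affine in $(\tilde U^{(3)},\tilde U^{(4)})$, with bounded admissible coefficients. Two more applications of Lemma 1 put this pair in $X_1$ and then in $X_0$. $\square$

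## 5. Existence, uniqueness and the rate

### Existence

Fix $\varepsilon\in[0,\varepsilon_0]$. Along the sequence of Lemma 5, choose positive $\delta\to0$ so fast that $\delta\tilde U^{(k)}\to0$ in $X_0$ for $k\le5$. The coefficients of
$$\pi(t)=\sum_{k\le4}\frac{t^k}{k!}\big(\tilde U^{(k)}+\delta\tilde U^{(k+1)}-\mathcal K\tilde Z^{(k)}\big)$$
then tend to $0$ in $X_0$. With the original initial state, consider
$$U+\delta U_t=\mathcal K(AU_t+B)+\pi,\qquad R_t=V/R. \tag{12}$$

The operator $\mathcal KA$ is bounded and skew-symmetric for the inner product $\langle A\cdot,\cdot\rangle$. Hence $\delta-\mathcal KA$ is invertible on $H$. It is also invertible on $X_0$: if $Y\in H$ and $\delta Y-\mathcal KAY\in X_0$, four applications of Lemma 1 give $Y\in X_0$.

The inverse depends smoothly on the state. Thus **(12) is a smooth ODE in $L^\infty(0,1)^3$.** Its solution continues as long as $U_t$ is bounded and the state stays away from $\partial\Omega$. Differentiating (12) at $t=0$ and using the injectivity of $\delta-\mathcal KA$ gives $U^{(k)}(0)=\tilde U^{(k)}$ for $k\le5$.

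Apply Lemma 3 with $Y=U_t$, $W=Z_t$ and forcing $\pi_t$. Then $M=N$ and $D_k=G_{k+1}$, so (9) gives
$$N(t)^2\le P(N(0))+\int_0^tP(N).$$
By Lemmas 4 and 5, $N(0)$ is bounded independently of $\varepsilon$, far enough along each sequence. By continuity there is $T>0$, independent of $\varepsilon$ and $\delta$, such that on $[0,T]$ we have $N^2\le P(N(0))+1$ and the state moves by at most $\frac14$.

The functions $\mathcal KZ$ are then uniformly bounded and equi-Lipschitz on compact subsets of $(0,1)\times[0,T]$. Also $U-\mathcal KZ\to0$ uniformly. Along a subsequence, $(R,U)$ converges locally uniformly and $U$ converges weak-$*$ in $W^{5,\infty}(0,T;H)$. Since $Z$ is affine in $U_t$, the limit solves (6).

For $k\le4$, the limit has the initial derivatives $U^{(k)}(0)$ of Lemma 4. By weak lower semicontinuity, it satisfies
$$\sup_{[0,T]}N\le P(N(0))\le C, \tag{13}$$
with $N(0)$ as in that lemma. The bound holds at every time because $U^{(1)},\dots,U^{(4)}$ and $U^{(5)}=A^{-1}(\mathcal LU^{(4)}-G_4)$ are weakly continuous. Section 6 shows that the solution is classical.

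### Uniqueness

Let $(\bar R,\bar U)$ come from a classical solution with the same data. By the definition of such a solution and the conservation law for $n$, both $\bar U$ and $\bar U_t$ are bounded. So, after any time up to which the two solutions agree, both remain in $\Omega$ for a while and solve (6).

Put $Y=U-\bar U$ and $D=(A-\bar A)\bar U_t+B-\bar B$. Skew-symmetry gives $\langle AY_t+D,Y\rangle=0$. By (7) and the mean value theorem, $D$ is a sum of admissible terms linear in $Y$ and $(R-\bar R,0)$. Since $|R-\bar R|\le2\int_0^t|V-\bar V|$, we obtain
$$\partial_t\langle AY,Y\rangle\lesssim\|Y\|_4^2+\int_0^t\|Y\|_4^2 .$$
Gronwall's inequality gives $Y=0$, and continuation covers $[0,T]$.

### The rate

Now let bars denote the solution with $\varepsilon=0$. Apply Lemma 3 with $Y=U-\bar U$, $W=Z-\bar Z$, $\delta=0$ and $\pi=0$. Then
$$D_k=(A-\bar A)\bar U^{(k+1)}+G_k-\bar G_k .$$
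Expand the differences one factor at a time. All resulting terms are admissible, and they are of two kinds.

- A coefficient is replaced by a difference of coefficients. This gains a factor $O(\varepsilon+\|R-\bar R\|_\infty+\|Y\|_0)$.
- In a term of $G_k$, one factor $U^{(j)}\in X_{j-1}$ is replaced by $Y^{(j)}\in X_j$. The sum of the indices rises from at most $k-1$ to at most $k$.

Lemma 2 and (13) therefore give
$$\|D_k(t)\|_k\lesssim\varepsilon+M(t)+\int_0^tM.$$
Lemma 4 gives $M(0)\lesssim\varepsilon$. Lemma 3 now yields $M(t)^2\lesssim\varepsilon^2+\int_0^tM^2$, so $M\lesssim\varepsilon$.

In particular, $(R,U)-(\bar R,\bar U)=O(\varepsilon)$ uniformly. The quantities $r$, $r_x=J/R$, $u$, $v$, $w$ and $\rho/\rho_0$ are all coefficients, hence Lipschitz in $(\varepsilon,R,V,Q)$. This proves part 3 of the theorem.

## 6. Reading off the space derivatives

It remains to prove $E\le P(N)$ and the $C^1$ regularity. No further evolution estimate is needed. Every bound in this section holds at each fixed time and is polynomial in $N$.

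**Step 1: better weights.** Hardy's inequality and its adjoint show that
$$f\mapsto\frac1x\int_0^x\frac{f(y)}{1-y}\,\mathrm dy\qquad\text{and}\qquad f\mapsto\frac1d\int_x^1\frac{f(y)}y\,\mathrm dy \tag{14}$$
are bounded on $L^2(0,1)$. Thus, for $0\le p\le1$,
$$\|x^p(\mathcal KY)^V\|\lesssim\|x^pd\,Y^Q\|,\qquad \|d^p(\mathcal KY)^Q\|\lesssim\|x^2d^pY^V\|.$$
Take $Y=Z^{(4)}$ and $p=\frac12$. This gives $\sqrt x\,V^{(4)},\ \sqrt d\,Q^{(4)}\in L^2$. By (8) and (9), $x(Z^V)^{(3)}$ and $d\,(Z^Q)^{(3)}$ are then in $L^2$. Taking $Y=Z^{(3)}$ and $p=0$ gives $U^{(3)}\in L^2$. Recall also that
$$|U^{(2)}|\lesssim(xd)^{-0.2},\qquad |U^{(3)}|\lesssim(xd)^{-0.7}.$$

An *expression of order $m$* is a sum of coefficients times products of time derivatives of $U$, of total order at most $m$. By these bounds, expressions of order $3$ lie in $L^2$. Expressions of order $4$ do so after multiplication by $\sqrt{xd}$.

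**Step 2: first derivatives.** Put $\hat v=v_0/R$ and $F=xZ^V$. The equations give
$$xR_x=\frac JR-R,\qquad u_x=\Big(\frac JR\Big)_t,\qquad \rho_x=-\frac F{2\sqrt Q},\qquad \hat v_x=\frac{v_0'}R-\frac{\nu(r_x-R)}{R^2}. \tag{15}$$
Let $f$ be any smooth function of $u,\rho,\hat v$ and the data. This includes $g$, $v$ and $w$. By (4), (7) and (15), there are coefficients $\phi_i$ with
$$f_t=x\phi_1V_t+\rho_0\phi_2Q_t+\phi_3,\qquad f_x=x\phi_4V_t+\phi_5Q_t+\phi_6. \tag{16}$$
Differentiating in time and using Step 1 gives
$$
\begin{gathered}
|f^{(1)}|+|f^{(2)}|+|f_x|\lesssim1,\qquad |f^{(3)}|\lesssim(xd)^{-0.2},\qquad |f_x^{(1)}|\lesssim d^{-0.2},\\
f^{(4)},\quad f_x^{(2)},\quad \sqrt d\,f_x^{(3)},\quad \sqrt x\,d\,f_x^{(4)}\ \in L^2 .
\end{gathered}\tag{17}
$$
The last bound follows from $|f_x^{(4)}|\lesssim x|V^{(5)}|+|Q^{(5)}|+|U^{(4)}|+(xd)^{-0.9}$.

Also $v/x=\nu/(gR)$ has two bounded time derivatives. So does $w/x=(w_0/x)/g$ if $w_0(0)=0$. This bounds every $v$- and $w$-term of $E$ except those with two $x$-derivatives.

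**Step 3: two classes of functions.** Let
$$(\mu_0,\dots,\mu_4)=(1,\ 1,\ \sqrt d,\ d,\ \sqrt x\,d^{3/2}).$$
Say $f\in\mathcal S$ if $f,\dots,f^{(3)}$, $\sqrt d\,f^{(4)}$ and $\mu_kf_x^{(k)}$ for $k\le4$ lie in $L^2$. Say $f\in\mathcal B$ if in addition $\sqrt x\,d\,\mu_kf^{(k)}_{xx}\in L^2$ for $k\le2$.

*Both classes are preserved by the average $f\mapsto\int_0^1sf(sx)\,\mathrm ds$ and by smooth functions $\Phi$ of finitely many members.*

The first claim follows from Minkowski's inequality and $d(x)\le d(sx)$. For the second, (11) bounds $|f^{(j)}|$, for $j=0,\dots,4$, by multiples of
$$1,\quad 1,\quad d^{-0.1},\quad d^{-1/2},\quad x^{-0.1}d^{-1}.$$
By the chain rule, any smooth function $\psi$ of $f$ obeys these bounds too, as well as the $L^2$ conditions without $x$-derivatives. In particular,
$$\mu_k|\psi^{(k-j)}|\lesssim\mu_j\qquad(0\le j\le k\le4).$$
Leibniz's rule now controls the time derivatives of $\Phi'(f)f_x$ and $\Phi'(f)f_{xx}$. In $\partial_t^k(\Phi''(f)f_xf_x)$ with $k\le2$, one factor is $f_x$ or $f_x^{(1)}$. For $f\in\mathcal B$, that factor times $\sqrt x\,d$ is bounded by (11). The remaining factors are handled as before.

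**Step 4: $Q\in\mathcal B$.** We have
$$F=\frac\sigma R(gu)_t-\frac{\sigma\nu v_0}{gR^4}.$$
By (15) and (16), $F_x$ is an expression of order $2$; each $R_x$ comes with a factor $x$ from $u$ or $v_0$. The radial equation and its derivative read
$$\rho_0Q_x+2\rho_0'Q=-F,\qquad \rho_0Q_{xx}+3\rho_0'Q_x=\Psi:=-F_x-2\rho_0''Q. \tag{18}$$
Since $F^{(3)}$ and $\sqrt{xd}\,F^{(4)}$ lie in $L^2$, the first equation gives $\mu_kQ_x^{(k)}\in L^2$ for $k=3,4$.

The first equation also shows that $\rho_0Q_x$ is bounded. So the second integrates to
$$Q_x=-\rho_0^{-3}\int_x^1\rho_0^2\Psi\,\mathrm dy.$$
For $k\le2$, (14) gives $\|\mu_kQ_x^{(k)}\|\lesssim\|x\mu_k\Psi^{(k)}\|$. As $\Psi^{(k)}$ has order $k+2$, Step 1 gives $\sqrt x\,\mu_k\Psi^{(k)}\in L^2$. The required bounds on $Q_{xx}^{(k)}$ now follow from (18).

**Step 5: $r_x\in\mathcal B$.** The function $J$ is a smooth function of $Q,u,\hat v$ and the data. Moreover,
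$$R^2=2\int_0^1sJ(sx,t)\,\mathrm ds,\qquad r_x=J/R .$$
By (17), $u,\hat v\in\mathcal S$. Steps 3 and 4 then give $J,R,r_x\in\mathcal S$. Now $u_x=\partial_tr_x$ shows that $u\in\mathcal B$. Formula (15) gives $\hat v_x\in\mathcal S$, hence $\hat v\in\mathcal B$. Repeating the argument gives $J,R,r_x\in\mathcal B$. In particular,
$$u_{xx},\quad \sqrt d\,u^{(1)}_{xx},\quad d\,u^{(2)}_{xx},\quad \sqrt x\,d^{3/2}u^{(3)}_{xx},\quad \sqrt x\,d\,u_{xxx},\quad \sqrt x\,d^{3/2}u^{(1)}_{xxx}\ \in L^2. \tag{19}$$

**Step 6: the remaining terms.** Four kinds of terms in $E$ are not directly contained in (17) and (19).

- *Quotients and $u^{(5)}$.* We have $u/x=R_t=V/R$. Thus $u/x$ and $u^{(1)}/x$ lie in $H^1$: use $R\in\mathcal S$ near $0$ and (17) near $1$. The functions $u^{(3)}/x$ and $u^{(4)}/x$ are expressions of orders $3$ and $4$. Lemma 2 gives $u^{(5)}/x\in X_4^V$.

- *Fractional norms.* Apply $\|f\|_{H^{1/2}}\lesssim\|f\|+\|\sqrt{xd}\,f_x\|$ to $u_x^{(1)}$ and $u^{(3)}$. At each endpoint, this inequality is the trace theorem $H^1(\mathbb R^2)\to H^{1/2}(\mathbb R)$ for radial functions.

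- *The infimum over $\beta$.* By (19), $u^{(2)}\in H^2(0,\frac12)$, and it vanishes at $0$. With $\beta=u_x^{(2)}(0,t)$ we have $|u_x^{(2)}-\beta|\lesssim\sqrt x$ near $0$. This bounds both norms.

- *The terms $v^{(2)}_{xx}$ and $w^{(2)}_{xx}$.* Let $\mathcal D=\{f\in H^1:\sqrt x\,d\,f_{xx}\in L^2\}$. It consists of the time-independent members of $\mathcal B$, so it is closed under smooth functions and products. For $k\le2$, it contains $u^{(k)}$ by (19), $\hat v^{(k)}$ because $\hat v_x\in\mathcal S$, and $\rho^{(k)}=\rho_0(\sqrt Q)^{(k)}$ because $\sqrt Q\in\mathcal B$. By the chain rule it contains $v^{(2)}$ and $w^{(2)}$.

Thus $E\le P(N)$. With (13) and Lemma 4, this proves part 2.

Finally, $V=RR_t$, $Q$ and their first time derivatives are bounded in $H^1$ and Lipschitz in time with values in $L^2$. Hence $U$ and $U_t$ are continuous on $[0,1]\times[0,T]$. By (16) and $r_x=J/R$, the functions $r,u,v,w,\rho$ are $C^1$ there, and the solution is classical. This completes part 1 and the proof of the theorem. $\blacksquare$

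## Appendix: corrections (c) and (d)

This appendix is not used in the proof of the theorem.

**The statement with $\beta=0$ is false.** Take $\rho_0=1-x^2$ and zero initial velocity. By (10), each $U^{(k)}(0)$ is a smooth function of $x^2$. Time reversal gives $u^{(2)}(\cdot,0)=0$. So the initial energy is finite even with $\beta=0$.

If $\|x^{-1/2}u_x^{(2)}\|$ stayed finite on a time interval independent of $c$, then $\partial_t^3r_x(0,t)=0$ there. Thus $r_x(0,t)$ would be a polynomial of degree at most two for every large $c$. By part 3, the same would hold for $c=\infty$. But substitution in (2) shows that the Newtonian solution is $r=x\sqrt{1+4t^2}$, a contradiction.

**The initial value of the $u^{(5)}$ term is necessarily finite.** Suppose all other terms of $E$ are bounded on a short time interval. The first part of the proof of Lemma 4, applied at each time, bounds $U^{(k+1)}$ in $X_k$ for $k\le3$, and $(Z^Q)^{(4)}$ in $X_4^Q$.

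Let $Y,W$ be mollifications of $U^{(4)},Z^{(4)}$ over later times, so that $Y=\mathcal KW$. Friedrichs' lemma says that, for $A$ Lipschitz in time, the commutator of $A$ with the mollified $\partial_t$ is uniformly bounded on $L^2_tH$. Since $Z^{(4)}=(AU^{(4)})_t+G_4-A_tU^{(4)}$, the difference $W-AY_t$ is bounded in $L^2_tH$.

Skew-symmetry gives $\langle W^V,Y_t^V\rangle=-\langle Y^Q,W_t^Q\rangle$, and therefore
$$\langle W,Y_t\rangle=2\langle W^Q,Y^Q_t\rangle-\partial_t\langle Y^Q,W^Q\rangle .$$
Integrating in time bounds $Y_t$ in $L^2_tH$. Hence $U^{(5)}\in L^2_tH$.

Friedrichs' lemma now bounds $W_t-AY_{tt}$ in $L^2_tH$. The identity $\langle W_t,Y_t\rangle=0$ then bounds $\langle AY_t,Y_t\rangle$ in $W^{1,1}_t$, hence uniformly in time. So $Z^{(4)}=\mathcal LU^{(4)}$ is bounded in $H$ near $t=0$. Taking a weak limit in (10) gives $U^{(5)}(0)\in H$, and thus $\sqrt{xd}\,u^{(5)}(\cdot,0)\in L^2$.

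## References

- [CS] D. Coutand, S. Shkoller, *Well-posedness in smooth function spaces for moving-boundary 1-D compressible Euler equations in physical vacuum*, Comm. Pure Appl. Math. 64 (2011); arXiv:0910.3136.
- [DH] C. M. Dafermos, W. J. Hrusa, *Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics*, Arch. Ration. Mech. Anal. 87 (1985).
- [DIT] M. M. Disconzi, M. Ifrim, D. Tataru, *The relativistic Euler equations with a physical vacuum boundary: Hadamard local well-posedness, rough solutions, and continuation criterion*, Arch. Ration. Mech. Anal. 245 (2022); arXiv:2007.05787.
- [HSS] M. Hadžić, S. Shkoller, J. Speck, *A priori estimates for solutions to the relativistic Euler equations with a moving vacuum boundary*, Comm. Partial Differential Equations 44 (2019); arXiv:1511.07467.
- [JLM] J. Jang, P. G. LeFloch, N. Masmoudi, *Lagrangian formulation and a priori estimates for relativistic fluid flows with vacuum*, J. Differential Equations 260 (2016).
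- [JM] J. Jang, N. Masmoudi, *Well-posedness for compressible Euler equations with physical vacuum singularity*, Comm. Pure Appl. Math. 62 (2009); arXiv:0806.1782.
- [LMM] H.-L. Li, L.-S. Mai, P. Marcati, *Non-relativistic limit analysis of the Chandrasekhar–Thorne relativistic Euler equations with physical vacuum*, arXiv:1808.05856. All numbering and corrections refer to this version.
- [LXZ] T. Luo, Z. Xin, H. Zeng, *Well-posedness for the motion of physical vacuum of the three-dimensional compressible Euler equations with or without self-gravitation*, Arch. Ration. Mech. Anal. 213 (2014); arXiv:1402.3640.
- [MM] L.-S. Mai, M. Mei, *Newtonian limit for the relativistic Euler–Poisson equations with vacuum*, J. Differential Equations 313 (2022), 336–381.
- [O] T. A. Oliynyk, *On the existence of solutions to the relativistic Euler equations in two spacetime dimensions with a vacuum boundary*, Classical Quantum Gravity 29 (2012); arXiv:1102.4276.
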